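\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{SSTh}{Theorem: semisimple classification}
\newtheorem*{ClassTh}{Classification Theorem}
\newtheorem*{ExTh}{Existence Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Bi-Hamiltonian structures with Jordan blocks]{Bi-Hamiltonian structures
with Jordan blocks:\\ second cohomology and\\ higher central invariants}
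\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the second bi-Hamiltonian cohomology, in every degree $d\geq3$, of
generic regular pencils of hydrodynamic type with Jordan blocks of size at most
two, in any number $n$ of components. There are $n$ functional invariants in
degree $3$ and none in even degree. In odd degree $d\geq5$ each block of size
two carries exactly $\lfloor(d+5)/6\rfloor$ of them. For a given block, all but
at most two invariants in each degree can be prescribed freely and
simultaneously, and they are realized by a deformation to all orders. This
construction also applies to larger blocks.
\end{abstract}

\maketitle

\section{Introduction}

Dubrovin and Zhang \cite{DZ} proposed to classify integrable PDEs through their
bi-Hamiltonian structures, regarded as deformations
\begin{equation}\label{def}
(P_1,\;P_2+\epsilon Q^{(2)}+\epsilon^2Q^{(3)}+\cdots)
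\end{equation}
of a pair of compatible first-order homogeneous Hamiltonian operators
\[
P_\alpha^{ij}=g_\alpha^{ij}(u)\dd_x+\Gamma^{ij}_{\alpha,k}(u)u^k_x,
\qquad\alpha=1,2.
\]
Here $Q^{(d)}$ is homogeneous of degree $d$, and deformations are considered up
to Miura transformations that reduce to the identity at $\epsilon=0$. By
\cite{Get}, nothing is lost by leaving $P_1$ undeformed. The lowest term
$Q^{(d)}$ defines a class in the second bi-Hamiltonian cohomology $BH^2_d$.

When the series has a single term, the three operators form a Hamiltonian trio
\cite{OR}, and \eqref{def} is said to be of KdV type. Lorenzoni and Vitolo
\cite{LV} study such trios for $d=2$; see \cite{LOV1,LOV2} for later work on
$d=2,3$. Their reason for leaving aside $d>3$ is the first assertion of the
following result, in which $L=g_2g_1^{-1}$.

\begin{SSTh}[\cite{LZ,DLZ,CPS}]
If $L$ has $n$ distinct non-constant eigenvalues, then $BH^2_d=0$ for $d\geq4$.
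The space $BH^2_3$ is parametrized by $n$ functions of one variable, the central
invariants. Each choice of them is realized by a deformation, which is unique up
to Miura transformations.
\end{SSTh}

The hypothesis fails in natural cases. For the local four-component trio of
\cite{LV}, the characteristic polynomial of $L$ is a perfect square. Jordan
blocks also occur for the Dubrovin--Frobenius manifolds studied in \cite{LP}.
The work closest to ours is that of Della Vedova, Lorenzoni and Savoldi
\cite{DLS}. They computed the deformations of two-component linear pencils with
a Jordan block up to order $\epsilon^2$, and found two functional parameters,
or four in exceptional cases. Examples to all orders were obtained by lifting
constructions in \cite{DLS,CMS}. We know of no published determination of
$BH^2_d$ for $d>3$ in the presence of a Jordan block.

Our purpose is to find what replaces the central invariants in that situation.
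We call a pencil \emph{regular} if $L$ has one Jordan block for each eigenvalue
and the eigenvalues have non-zero differentials. For an eigenvalue $v$, the
tensor $g_2-vg_1$ induces a metric on the level sets of $v$. If $v$ is multiple,
the formulae
\begin{equation}\label{xizeta}
\xi^j=g_1^{ij}\dd_iv,\qquad (\dd_iv)\,(P_2^{ij}-vP_1^{ij})=v_x\zeta^j
\end{equation}
define two vector fields tangent to these level sets. The pencil is
\emph{non-resonant} if every multiple eigenvalue satisfies
\begin{equation}\label{NR}
4|\zeta|^2\neq N^2|\xi|^2\qquad\text{for all integers }N\geq2.
\end{equation}
For a block of size two one has $|\xi|^2\neq0$, and
$\sigma^2=|\zeta|^2/|\xi|^2$ turns out to be a function of $v$ alone. We call
$\sigma$ the \emph{exponent} of the block. It is \emph{generic} if $\sigma^2$ is
non-constant or is a transcendental number.

\begin{ClassTh}
Consider a regular non-resonant pencil in $n$ components with $r$ Jordan blocks
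of size two, all with generic exponent, and no larger block. For $d\geq3$ the
space $BH^2_d$ is freely parametrized by functions of one variable. Their number
is
\[
n\ \ \text{for }d=3,\qquad
r\Big\lfloor\frac{d+5}6\Big\rfloor\ \ \text{for odd }d\geq5,\qquad
0\ \ \text{for even }d.
\]
\end{ClassTh}

This is proved, with representatives of all classes, as Theorem~\ref{th:class}.
We denote the new functions by $c_{j,k}(v)$, where $d=2k+3$ and
$1\leq j\leq(k+4)/3$, and call them \emph{higher central invariants}. Together
with the ordinary ones they decide, order by order, whether two deformations
without a term of order $\epsilon$ are equivalent
(Corollary~\ref{cor:complete}). Most of them are unobstructed.

\begin{ExTh}
Let $v$ be an eigenvalue of any multiplicity $m\geq2$ of a regular non-resonant
pencil. Every family of functions $c_{j,k}(v)$ with $1\leq j\leq(k-2)/3$ is
realized by a deformation to all orders. Different families give deformations
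that are not Miura equivalent.
\end{ExTh}

This is Theorem~\ref{th:exist}. For a generic block of size two it misses at
most two invariants in each degree. We do not determine which values of these
remaining invariants extend to all orders. Nor do we compute $BH^2_2$, or the
exact number of invariants for larger blocks and for constant algebraic
exponents.

Two ideas are borrowed from the semisimple theory. One is to work over
polynomials in the pencil parameter $\lambda$ \cite{Bar,LZ13,CPS}. The other is
to generate cocycles by functionals that are singular at $v_x=0$ \cite{LZ,DLZ},
as is also done in \cite{DLS}. We take residues of these functionals at critical
points of $v$. A class is then encoded by a Casimir of $P_2-\lambda P_1$ with a
pole at the critical value, and $j$ is the order of this pole. The bound on $j$
comes from the collision of two critical points.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:coc} passes from
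cocycles to Casimirs with poles, and Section~\ref{sec:jordan} determines these
Casimirs at a Jordan block. The classification is in Section~\ref{sec:class}.
Section~\ref{sec:all} contains the construction to all orders and some examples.

\section{Pencils, multivectors and residues}\label{sec:prel}

\subsection{Multivectors}

Let $\cO$ be the ring of holomorphic germs at a base point of $\C^n$. Put
$\cA=\cO[u^{i,s}:s\geq1]$, where $u^{i,s}=\dd^su^i$ has degree $s$ and
$\dd=\dd_x$. For a differential algebra $\cR\supset\cA$ let
$\hat\cR=\cR[\theta_i^s:s\geq0]$, with $\theta_i^s$ odd of degree $s$. The space
of multivectors is $\cF(\cR)=\hat\cR/\dd\hat\cR$, and $\int f$ is the class of
$f$. An upper index $p$ counts the $\theta$'s and a lower index $d$ is the
degree. A multivector is \emph{polynomial} if it has a density in $\hat\cA$.

A bivector $P=\frac12\int\theta_iP^{ij}\theta_j$ defines an odd derivation $D_P$
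commuting with $\dd$, by $D_Pu^i=P^{ij}\theta_j$ and
$D_P\theta_i=\delta P/\delta u^i$. The Schouten bracket is
$[P,\int f]=\int D_Pf$, and $[P,P']=0$ implies that $D_P$ and $D_{P'}$
anticommute \cite{LZ13}. We write $D_1,D_2,D_\lambda$ for the derivations of
$P_1$, $P_2$ and $P_\lambda=P_2-\lambda P_1$, and $d_1,d_2,d_\lambda$ for the
induced maps on multivectors. Then
\[
BH^2_d=\{Q\in\cF^2_d(\cA):d_1Q=d_2Q=0\}\big/d_1d_2\cF^0_{d-2}(\cA).
\]
Where $g_\lambda=g_2-\lambda g_1$ is invertible we have
\begin{equation}\label{cov}
D_\lambda u=g_\lambda\big(\theta_x-\Gamma(u_x)\theta\big),\qquad
D_\lambda\theta=\Gamma(D_\lambda u)\theta.
\end{equation}
Here $(\Gamma(X)\theta)_k=\Gamma^i_{jk}X^j\theta_i$ is built from the
Levi-Civita connection of $g_\lambda$. Both formulae are covariant, and they are
clear in flat coordinates.

\subsection{Eigenvalues}

From now on the pencil is regular and non-resonant. Precisely, $g_1$ is
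invertible and $\det(L-\lambda)=\prod_v(v-\lambda)^{m_v}$ with $v\in\cO$. At the
base point the $v$ are distinct, $dv\neq0$, there is one Jordan block for each
$v$, and \eqref{NR} holds.

The affinor $L$ has zero Nijenhuis torsion \cite{Fer}, and therefore
$L^*dv=v\,dv$ \cite[Proposition~2.3]{BKM}. In particular the eigenvalues are
functionally independent. Fix one of them, put $w=v-\lambda$, and choose
coordinates $(v,q^a)$. The kernel of $g_2-vg_1$ is spanned by $dv$, so this
tensor is a non-degenerate metric on the level sets of $v$.

In the identity
$g_\lambda^{is}\Gamma^{jk}_{\lambda,s}=g_\lambda^{js}\Gamma^{ik}_{\lambda,s}$
take $u^j=v$ and $\lambda=v$. It shows that $\Gamma^{vk}_{\lambda,s}du^s$ is
then a multiple of $dv$. This justifies \eqref{xizeta} and gives
\begin{equation}\label{Dv}
D_\lambda v=w\mu+v_x\eta,\qquad
\mu=D_1v=\xi^i\theta_{i,x}+\cdots,\qquad\eta=\zeta^i\theta_i.
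\end{equation}
By skew-symmetry, $\zeta^v=\xi^v/2$ and
\begin{equation}\label{Dq}
D_\lambda q^a=P_\lambda^{ab}\theta_b+\xi^a(w\theta_v)_x-\zeta^av_x\theta_v
+w\,\beta^a_k(u)u^k_x\theta_v
\end{equation}
for some functions $\beta^a_k$.

As $L^*$ is self-adjoint for $g_1$, the image of $L^*-v$ is the orthogonal
complement of $dv$. Hence $\xi^v=g_1(dv,dv)$ is non-zero exactly when $v$ is
simple. If $v$ is multiple, then $P_1^{vv}=P_2^{vv}=0$, so $\mu$ and $\eta$ do
not contain $\theta_v$. In this case $|\xi|^2=g_1(dv,\psi)$, where
$(L^*-v)\psi=dv$, and this is non-zero exactly when $m_v=2$.

We shall use the derivation
\begin{equation}\label{nabla}
\nabla=D_2-vD_1-\eta\,\dd,\qquad\text{for which}\quad
\nabla v=0,\quad\nabla v_x=v_x(\mu+\eta_x).
\end{equation}
It acts on $\hat\cA[1/v_x]$. It also acts on $\hat\cC=\cC[\theta_i^s]$, where
\[
\cC=\cA[1/v_{xx}]/(v_x)
\]
is the algebra of functions on jets of curves at a non-degenerate critical point
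of $v$. Put $e=1$ in the first case and $e=2$ in the second. Give $\theta_a^s$
the \emph{level} $s$. Give $\theta_v^s$ the level $s$ if $v$ is simple, and
$s+e$ if $v$ is multiple.

\begin{lemma}\label{lem:tri}
Let $N\geq1$ if $v$ is simple, and $N\geq e$ if $v$ is multiple. The $n$ linear
forms $\nabla q^{a,N-1}$ and $\nabla\dd^{N+e-1}v$ contain no variable of level
greater than $N$. Their matrix with respect to the $n$ variables of level $N$ is
invertible.
\end{lemma}

\begin{proof}
The term $\eta\,\dd$ involves only level $0$. Evaluate \eqref{Dv} and \eqref{Dq}
on a curve with $w=w_ex^e+\cdots$. Take $\theta_a=b_ax^N$, and take
$\theta_v=cx^N$ if $v$ is simple and $\theta_v=cx^{N-e}/w_e$ otherwise. Then
$D_\lambda q^a=O(x^{N-1})$ and $D_\lambda v=O(x^{N+e-1})$. For simple $v$ the
leading coefficients are
\[
Ng_\lambda^{ab}b_b,\qquad
w_e\big((N+\tfrac e2)\xi^vc+(N\xi^a+e\zeta^a)b_a\big),
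\]
and the system is invertible. For multiple $v$ they are
\[
Ng_\lambda^{ab}b_b+(N\xi^a-e\zeta^a)c,\qquad w_e(N\xi^a+e\zeta^a)b_a.
\]
The determinant is a unit times $N^2|\xi|^2-e^2|\zeta|^2$, which is non-zero by
\eqref{NR}.
\end{proof}

\subsection{Residues}

Let $\chi=\prod_v(v-\lambda)$. Let $\cB$ be obtained from $\cA$ by adjoining
$1/v_x$ and $\log v_x$ for all eigenvalues; the logarithms have degree $0$.

Write $f(x)=\sum_s\dd^sf\,x^s/s!$, and let $\varphi$ be $w$ or $v_x$. If we
impose $\varphi=0$ and invert $\dd\varphi$, the series $\varphi(x)$ has a simple
zero. A density $f$ with a pole along $\varphi=0$ then has a Laurent expansion
$f(x)$. We denote the coefficient of $x^{-1}$ by $\Res_\varphi f$. It vanishes
on total derivatives.

If a derivation $D$ commutes with $\dd$, then
\[
\bar D=D-\frac{D\varphi}{\dd\varphi}\,\dd
\]
preserves the ideal $(\varphi)$. Moreover $\bar D(f(x))$ differs from $(Df)(x)$
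by a multiple of $\frac{d}{dx}f(x)$, so that
\begin{equation}\label{resD}
\Res_\varphi Df=\bar D\Res_\varphi f.
\end{equation}
Since $\Res_\varphi(f\,\dd\varphi/\varphi)=f$ for regular $f$, anticommutation
relations pass from the $D$'s to the $\bar D$'s.

For $\varphi=w$ the derivation $\bar D_\lambda$ is $\nabla$, so $\nabla^2=0$. We
reserve the bar, and the symbol $\Res$ without a subscript, for $\varphi=v_x$.
By \eqref{Dv},
\begin{equation}\label{lead}
\bar D_\lambda w=w\mu,\qquad\bar D_\lambda f=\nabla f+O(w)\quad(f\in\hat\cC).
\end{equation}

\begin{lemma}\label{lem:res}
\textup{(i)} If a multivector over $\cB[\lambda,1/\chi]$ has $\Res_w=0$ for
every eigenvalue, then it has a density that is polynomial in $\lambda$.

\textup{(ii)} A vector field or a bivector over $\cA[1/v_x]$ with $\Res=0$ is
polynomial.
\end{lemma}

\begin{proof}
(i) Decompose a density into partial fractions in $\lambda$. Since $v_x$ is
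invertible, integration by parts reduces each principal part to $f/w$ with
$f\in\hat\cB$. The residue of this term is $f/v_x$.

(ii) Let $S$ be the skew-adjoint operator of a bivector, and contract the
residue with covectors $\alpha,\alpha'\in\C[x]^n$. We find that
$\alpha'(x)\cdot S\alpha(x)$ has zero residue for all $\alpha'$, so $S\alpha(x)$
has no pole. Taking $\alpha$ proportional to $1,x,x^2,\dots$ in turn shows that
$a(x)$ has no pole for each coefficient $a$ of $S$. But if $a=b/v_x^N$ with $b$
not divisible by $v_x$, then $a(x)$ begins with $b\,v_{xx}^{-N}x^{-N}$. Hence
$a\in\cA$. For a vector field one argues in the same way with its components.
\end{proof}

\section{Cocycles and polar Casimirs}\label{sec:coc}

\subsection{A vanishing lemma}

Consider the following complexes $(\hat\cR,\delta)$:
\begin{itemize}
\item[(a)] $\cR=\cA$ or $\cB$, with $\delta=D_1$;
\item[(b)] $\cR=\cA[\lambda,1/\chi]$ or $\cB[\lambda,1/\chi]$, with
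$\delta=D_\lambda$;
\item[(c)] $\cR=\cB$, with $\delta=\nabla$.
\end{itemize}
A \emph{contraction} is an odd $\cR$-linear derivation $\iota$ with
$\iota\theta_i^s\in\cR$. In each case there is a contraction for which the
elements $\iota\delta u^{i,s}$ take any prescribed values, subject only to
$\iota\delta v=0$ in case (c). In cases (a) and (b) this holds because the
metric is invertible. In case (c) it follows from Lemma~\ref{lem:tri}, and
$\iota$ is defined over $\cA[1/v_x]$ if the prescribed values are.

\begin{lemma}\label{lem:van}
In all three cases $H^p_d(\hat\cR,\delta)=0$ for $d>p$. The same holds for
$d=p\geq1$ in cases \textup{(a)} and \textup{(c)}, and for $d=p\geq2$ in case
\textup{(b)}. In case \textup{(c)}, $H^0=\C\{v\}$.

Consequently $H^p_d(\cF(\cR))=0$ for $d>p$ in case \textup{(a)}, and for
$d>p\geq1$ in case \textup{(b)}.
\end{lemma}

For $\cR=\cA$ the last assertion is Getzler's theorem \cite{Get}.

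\begin{proof}
Let $\Theta_0\subset\hat\cR^1$ be the $\cR$-span of $\delta\cR$. The existence
of contractions shows that $\Theta_0$ is the module of differentials of $\cR$,
relative to $\lambda$ in case (b) and to $v$ in case (c).

Choose a homogeneous contraction without logarithms such that
$\iota\delta u^{i,s}=su^{i,s}$. Let $E$ be the derivation with
$Eu^{i,s}=su^{i,s}$ and $E\theta_i^s=(s-1)\theta_i^s$. Then
$K=\delta\iota+\iota\delta-E$ is an $\cR$-linear derivation that commutes with
$\delta$ and $E$. In particular it vanishes on $\Theta_0$.

We claim that $K$ is the identity on $\hat\cR^1/\Theta_0$. Put $\eta=0$ in cases
(a) and (b), and let $g$ be the relevant metric. By \eqref{cov}, the series
$u(x)$ and $\theta(x)$ satisfy
\[
\theta_x=\Gamma(u_x)\theta+g^{-1}(\delta u+\eta u_x),\qquad
\delta\theta=\Gamma(\delta u)\theta-\eta\,g^{-1}\delta u.
\]
In case (c) these are identities of Laurent series in $x$. As
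$\iota\delta u=xu_x$, we obtain modulo $\Theta_0$
\[
(\delta\iota+\iota\delta)\theta\equiv
x\big(\Gamma(u_x)\theta+\eta\,g^{-1}u_x\big)\equiv x\theta_x=E\theta+\theta.
\]
This proves the claim.

Thus $K$ is a projection on $\hat\cR^1$ with kernel $\Theta_0$. It splits
$\hat\cR$ into subcomplexes on which $K=0,1,2,\dots$, and the first of these is
the de Rham complex of $\cR$. On $\hat\cR^p_d$, the null-homotopic operator
$E+K$ equals $d-p+K$ plus a commuting locally nilpotent term, which comes from
the logarithms. So the cohomology vanishes for $d>p$, and for $d=p$ it is a
direct summand of de Rham cohomology.

The Poincar\'e lemma holds for $\cA$ and $\cB$, also relative to $v$. In case
(b), consider the quotient of $\cR$ by the polynomials in $\lambda$. On its
summand with poles at $v=\lambda$, the operator $\dd/\dd v$ is injective, with
cokernel $\cA$ or $\cB$ given by the residue. The de Rham cohomology of this
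quotient therefore lies in degree $1$, and that of $\cR$ in degrees $0$ and $1$.

Finally, $\dd$ is injective on $\hat\cR^{p+1}$. This gives an exact sequence
$H^p_d(\hat\cR)\to H^p_d(\cF(\cR))\to H^{p+1}_d(\hat\cR)$, and the last
assertion follows.
\end{proof}

\subsection{Polar Casimirs}

\begin{definition}
A \emph{polar Casimir} at $v$ is a finite sum $G=\sum_{j\geq1}G_jw^{-j}$, with
$G_j\in\cC$, such that $\bar D_\lambda G$ has no pole at $w=0$. We put
$\rho(G)=G_1$.
\end{definition}

\begin{lemma}\label{lem:rho}
A polar Casimir satisfies $\bar D_\lambda G=\bar D_1\rho(G)$ and
$\bar D_1\bar D_2\rho(G)=0$. If $\bar D_1\rho(G)=0$, then $G=0$.
\end{lemma}

\begin{proof}
The rational function $\bar D_\lambda G$ of $\lambda$ has no poles, so it equals
its limit at infinity, which is $\bar D_1\rho(G)$. Applying $\bar D_\lambda$
again gives the second identity. If $\bar D_\lambda G=0$, the contractions of
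case (b) show that $G$ depends on $\lambda$ alone. Its poles are at $\lambda=v$,
so $G=0$.
\end{proof}

\begin{proposition}\label{pr:red}
\textup{(i)} The map $d_1d_2$ is injective on $\cF^0_d(\cB)$ for $d\geq1$.

\textup{(ii)} For $d\geq3$, every class in $BH^2_d$ is a sum, over the
eigenvalues, of classes of cocycles
\[
d_1d_2\int\big(h+c(v)\log v_x\big)v_x.
\]
Here $h\in\cA[1/v_x]$ has degree $d-3$, and $c=0$ unless $d=3$. Moreover
$G=\Res(hv_x/w)$ is a polar Casimir with $\rho(G)=\Res(hv_x)$.
\end{proposition}

\begin{proof}
(i) Let $d_1d_2F=0$. By Lemma~\ref{lem:van}(b), $d_1F=d_\lambda H$ for a
functional $H$ over $\cB[\lambda,1/\chi]$. Each $\Res_wH$ is $\nabla$-closed, so
it is a function $c(v)$. Subtract from $H$ the closed functionals
$\int c(v)v_x/w$. By Lemma~\ref{lem:res}(i), $H$ is now polynomial in $\lambda$.
Its top coefficient is killed by $d_1$, so it vanishes by
Lemma~\ref{lem:van}(a). Hence $H=0$, $d_1F=0$ and $F=0$.

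(ii) Let $Q$ be a cocycle. By Lemma~\ref{lem:van}(b), $Q=d_\lambda Y$ for a
vector field $Y$ over $\cA[\lambda,1/\chi]$. Decompose the components of $Y$
into partial fractions, and let $X$ be the principal part at $v$. Then
$d_\lambda X$ has no poles. So $\Res_wX$ is $\nabla$-closed, and it equals
$\nabla\tilde h$ for some $\tilde h\in\cB$ of degree $d-3$.

Contracting this equation shows that the partial derivatives of $\tilde h$, with
respect to all variables other than $v$, lie in $\cA[1/v_x]$. Therefore
$\tilde h=h+c(v)\log v_x$, with $h$ and $c$ as in the statement.

For $f\in\cB$ put
\[
X(f)=d_\lambda\int\frac{fv_x}w-d_1\int fv_x.
\]
This vector field vanishes at $\lambda=\infty$, has poles only at $w=0$, and has
$\Res_wX(f)=\nabla f$. By Lemma~\ref{lem:res}(i) these properties determine it.
Thus $X=X(\tilde h)$, and $d_\lambda X=d_1d_2\int\tilde hv_x$.

By \eqref{nabla} we also get $X(c\log v_x)=\int c\,(\mu+\eta_x)v_x/w$. Hence
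$X(h)$ has no pole at $v_x=0$. Taking its residue there gives
$\bar D_\lambda G=\bar D_1\Res(hv_x)$, so $G$ is a polar Casimir. The formula
for $\rho(G)$ is the coefficient of $\lambda^{-1}$ at infinity.

What remains of $Q$ is a bivector independent of $\lambda$, of the form
$d_\lambda Y'$ with $Y'$ polynomial in $\lambda$. The top coefficient of $Y'$ is
$d_1$-closed, so it equals $d_1F'$ with $F'$ polynomial. If $Y'$ has degree
$N\geq1$ in $\lambda$, adding $\lambda^{N-1}d_\lambda F'$ lowers the degree. We
end with $Y'=d_1F'$, and then $d_\lambda Y'$ is a coboundary.
\end{proof}

\begin{corollary}\label{cor:res}
Let $d\geq3$. For each eigenvalue let $F\in\cF^0_{d-2}(\cA[1/v_x])$ satisfy
$\bar D_1\bar D_2\Res F=0$. Then each $d_1d_2F$ is a polynomial cocycle. Their
sum is a coboundary if and only if $\bar D_1\Res F=0$ for every eigenvalue.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{resD} and Lemma~\ref{lem:res}(ii). If
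the sum is a coboundary, the sum of the $F$'s is polynomial by
Proposition~\ref{pr:red}(i). Then no $d_1F$ has a pole at $v_x=0$, because the
other summands have none there. Conversely, if $\bar D_1\Res F=0$, then $d_1F$
is polynomial and $d_1$-closed. So it equals $d_1F'$ with $F'$ polynomial.
\end{proof}

\subsection{Weights}

Assign \emph{weight} $1$ to $w,v_x,v_{xx},\dots$ and weight $-1$ to the
$\theta_v^s$. Assign weight $0$ to $\cO$ and to the other variables. An element
has weight $\geq\nu$ if all its monomials do. If a bivector $S$ has a density of
weight $\geq\nu$, then $D_S$ and $\bar D_S$ raise this lower bound by $\nu$. For
a multiple eigenvalue, $P_\lambda$ has weight $\geq0$ and $P_1$ has weight
$\geq-1$.

Derivatives of $v$ beyond the second have degree at least $3$. It follows that
an element of $\cC$ of degree $d$ and weight $\geq\nu$ contains only powers
\begin{equation}\label{pole}
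v_{xx}^{\,a}\qquad\text{with}\quad a\geq3\nu-d.
\end{equation}

\section{Polar Casimirs at a Jordan block}\label{sec:jordan}

In this section $v$ is a multiple eigenvalue. Let $I$ be the ideal generated by
$w,v_x,v_{xx},\dots$. The coefficients of $P_\lambda^{vj}$ lie in $I$, so
$P_\lambda$ restricts to a non-degenerate first-order Hamiltonian operator on
the level set $v=\lambda$. The metrics of the level sets are therefore flat. We
choose the $q^a$ to be orthonormal flat coordinates on each of them, vanishing
at the base point. Then
\begin{equation}\label{modI}
D_\lambda q^a\equiv\theta_{a,x},\qquad D_\lambda\theta_a\equiv0\pmod I,
\end{equation}
and the omitted terms involve only the generators $w$ and $v_x$ of $I$.

\begin{lemma}\label{lem:AB}
There are units $A,B\in\cO$, with $B$ affine in $q$, such that
$\xi^a=\dd_a\log A$ and $\zeta^a=\dd_a\log B$. Modulo $v_x$ we have
$\mu=\xi^a(\theta_{a,x}-q^a_x\eta)$. On $\hat\cC$,
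\[
\nabla A=A\mu,\qquad\nabla y=0,\qquad\nabla\phi_a=0,
\]
where $y=v_{xx}/(AB^2)$ and $\phi_a=\theta_a-q^a\eta$.
\end{lemma}

\begin{proof}
From \eqref{Dv},
\[
0=D_\lambda^2v=w(D_\lambda\mu+\mu_x\eta)+v_x(D_\lambda\eta+\eta_x\eta).
\]
Hence $D_\lambda\eta\equiv\eta\eta_x$ and $D_\lambda\mu\equiv\eta\mu_x$ modulo
$I$. In the first congruence, the coefficient of $\theta_{b,x}\theta_a$ gives
$\dd_b\zeta^a=-\zeta^a\zeta^b$. So $\zeta^a=\dd_a\log B$ with $\dd_a\dd_bB=0$.

Write $\mu\equiv\xi^a\theta_{a,x}+\gamma^a_bq^b_x\theta_a$. In the second
congruence, the coefficients of $\theta_{b,x}\theta_{a,x}$ and
$\theta_{b,xx}\theta_a$ give $\dd_b\xi^a=\dd_a\xi^b$ and
$\gamma^a_b=-\zeta^a\xi^b$. This yields $A$ and the formula for $\mu$.

On $\hat\cC$, \eqref{modI} gives $\nabla q^a=\theta_{a,x}-\eta q^a_x$. It
follows that $\nabla\log A=\mu$ and $\nabla\log B=\eta_x$. Differentiating
\eqref{Dv} twice gives $\nabla v_{xx}=v_{xx}(\mu+2\eta_x)$, so $\nabla y=0$.
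Finally $\nabla\theta_a=-\eta\theta_{a,x}=-\eta\nabla q^a$. Together with
$\dd_b\zeta^a=-\zeta^a\zeta^b$ this gives $\nabla\eta=0$, and then
$\nabla\phi_a=0$.
\end{proof}

\begin{proposition}\label{pr:cas}
\textup{(i)} A non-zero homogeneous polar Casimir has even degree $2k$. Its
leading term is $c(v)y^k(A/w)^j$ for some $j\geq1$ and $c\in\C\{v\}$.

\textup{(ii)} Let $T\in\hat\cC^1[w^{\pm1}]$ have odd degree and weight
$\geq\nu$, and suppose that $\bar D_\lambda T$ has no pole. Then there is
$G\in w^{-1}\cC[w^{-1}]$ of weight $\geq\nu$ such that $T+\bar D_\lambda G$ has
no pole.

\textup{(iii)} For all $j$, $k$ and $c$ there is a polar Casimir $G_{j,k}(c)$
with leading term $c(v)y^k(A/w)^j$, degree $2k$ and weight $\geq k-j$.
\end{proposition}

\begin{proof}
Use $v$, $y$ and the variables $z$ as coordinates on $\cC$, where $z$ runs over
$q^{a,s}$ with $s\geq0$ and $\dd^sv$ with $s\geq3$. By Lemma~\ref{lem:tri} and
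the formula for $\nabla q^a$, the forms $\nabla z$ and $\phi_a$ are a basis of
$\hat\cC^1$. Give $\nabla z$ the weight of $z$, and give $\phi_a$ weight $0$.
The change of basis is triangular in the level and respects lower bounds on
weights. Its diagonal blocks are homogeneous, so its inverse respects them too.

By Lemma~\ref{lem:AB}, $(\hat\cC,\nabla)$ is thus the de Rham complex in the
variables $z$, with parameters $v$ and $y$, tensored with the exterior algebra
on the closed elements $\phi_a$. The Poincar\'e lemma gives
\[
H^0=\C\{v\}[y^{\pm1}],\qquad H^1=\bigoplus_aH^0\phi_a.
\]
Both spaces lie in even degree. The radial homotopy preserves weights. So a
closed element of $\hat\cC^1$ of odd degree and weight $\geq\nu$ has a primitive
of weight $\geq\nu$.

By \eqref{lead} and Lemma~\ref{lem:AB},
\[
\bar D_\lambda\big((A/w)^jf\big)=(A/w)^j\nabla f+O(w^{1-j}).
\]
This proves (i). It also proves (ii), by descending induction on the order of
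the pole; the resulting $G$ has a pole of order at most that of $T$. For (iii),
apply (ii) to $T=\bar D_\lambda(c\,y^k(A/w)^j)$, whose pole has order less than
$j$.
\end{proof}

The construction is linear in $c$. By (i), every polar Casimir of degree $2k$ is
uniquely a finite sum $\sum_jG_{j,k}(c_j)$.

Identify $\cA/(v_x)$ with the differential polynomials not containing $v_x$. If
$v_{xx}\rho(G)$ is one of them, put
\begin{equation}\label{FG}
F(G)=\int\rho(G)\,\frac{v_{xx}}{v_x},\qquad\text{so that}\quad
\Res F(G)=\rho(G).
\end{equation}
The element $\rho(G_{j,k}(c))$ has degree $2k$ and weight $\geq k-j+1$. By
\eqref{pole}, $F(G_{j,k}(c))$ is therefore defined whenever $k-3j+3\geq-1$.

\section{Classification of infinitesimal deformations}\label{sec:class}

It remains to decide which polar Casimirs have the form $\Res(hv_x/w)$. Fix a
value $v_0$ of $v$ near the base point. Expand all coefficients in powers of
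$v-v_0$, and give this variable weight $1$. We call the resulting grading the
\emph{$v_0$-weight}. It comes from rescaling $v-v_0$ and $\lambda-v_0$, so it is
compatible with $\Res$.

Suppose $G=\Res(hv_x/w)$ is a polar Casimir. Let $G^0$ and $P^0_\lambda$ be the
components of $G$ and $P_\lambda$ of lowest $v_0$-weight. Then $P^0_\lambda$ is
Hamiltonian and $G^0$ is a polar Casimir for it. Moreover
\begin{equation}\label{G0}
G^0=\Res(h^0v_x/w),\qquad\rho(G^0)=\Res(h^0v_x),
\end{equation}
where $h^0$ is the corresponding component of $h$.

\subsection{Case $m=1$}

\begin{proposition}\label{pr:simple}
If $v$ is simple and $G=\Res(hv_x/w)$ is a homogeneous polar Casimir, then
$G=0$.
\end{proposition}

\begin{proof}
Let $fw^{-j}$ be the leading term of $G$. By \eqref{lead}, $\nabla f=j\mu f$.
The form $\mu$ has level $1$, so Lemma~\ref{lem:tri} shows that $f$ depends only
on $u$ and $v_{xx}$. Comparing coefficients of $\theta_{v,x}$ gives
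$2v_{xx}\,\dd f/\dd v_{xx}=jf$. Hence $f=b(u)v_{xx}^{j/2}$.

Choose $v_0$ with $b(v_0,q)\not\equiv0$. Here
$P^0_\lambda=\frac12\int\xi^v(v_0,q)\,w\,\theta_v\theta_{v,x}$. Apply the same
argument to $G^0$, using only the variables $\theta_v^s$ with $s\geq1$. It shows
that the leading term of $G^0$ is $v_{xx}^{j'/2}w^{-j'}$, with $j'\leq j$, times
a function of $v-v_0$ and of the jets of $q$. Its $v_0$-weight is at least
$-j'/2$. Since $G$ has a non-zero component of $v_0$-weight $-j/2$, we conclude
that $G^0$ is that component.

Now set $q$ equal to a constant with $b(v_0,q)\neq0$. We obtain a non-zero polar
Casimir of the scalar pencil $w\dd+\frac12v_x$, and \eqref{G0} still holds. By
Lemma~\ref{lem:rho} and Corollary~\ref{cor:res}, applied to this pencil,
$d_1d_2\int h^0v_x$ is a non-zero polynomial bivector. Its $v_0$-weight is
$(1-j/2)-3<-2$. This is impossible, because a polynomial bivector has only two
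factors of negative weight.
\end{proof}

\subsection{Case $m=2$}

Let $v$ be a double eigenvalue. By \eqref{Dv}, \eqref{modI} and
Lemma~\ref{lem:AB},
\[
P^0_\lambda=\int\tfrac12\theta_a\theta_{a,x}
+\theta_v\big(w\,\xi^a(\theta_{a,x}-q^a_x\eta)+v_x\eta\big),
\]
with all coefficients evaluated at $v_0$. Pass to the coordinates $\omega=w/A$
and $q^a$. The conjugate variables are $\vartheta=A\theta_v$ and
$\tilde\theta_a=\theta_a+\omega\xi^a\vartheta$. With
$\tilde\eta=\zeta^a\tilde\theta_a$ we get
\[
P^0_\lambda=\int\tfrac12\tilde\theta_a\tilde\theta_{a,x}
+\omega_x\vartheta\tilde\eta-\tfrac12|\xi|^2\omega^2\vartheta\vartheta_x.
\]
The corresponding derivation $D^0$ satisfies
\begin{gather*}
D^0\omega=\omega_x\tilde\eta-|\xi|\,\omega\,\dd(|\xi|\,\omega\vartheta),\qquad
D^0q^a=\tilde\theta_{a,x}-\zeta^a\omega_x\vartheta,\\
D^0\vartheta=\dd(\tilde\eta\vartheta)-|\xi|^2\omega\vartheta\vartheta_x.
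\end{gather*}
The coefficient of $\omega^2\tilde\theta_{a,x}\vartheta_x$ in $(D^0)^2\omega=0$
gives $\dd_a|\xi|^2=-2|\xi|^2\zeta^a$. So $B^2|\xi|^2$ does not depend on $q$.
Neither does $B^2|\zeta|^2$, because $B$ is affine. This proves that
$\sigma^2=|\zeta|^2/|\xi|^2$ is a function of $v$ alone. Writing
$\sigma=\sigma(v_0)$, we obtain
\begin{equation}\label{flat}
D^0(\omega^{\pm\sigma}B)=
\dd\big(\omega^{\pm\sigma}B\,(\tilde\eta\mp\sigma|\xi|^2\omega\vartheta)\big).
\end{equation}

\begin{proposition}\label{pr:double}
Let the exponent be generic. If $G=\Res(hv_x/w)$ is a polar Casimir of degree
$2k\geq0$ with a pole of order $j$, then $j\leq(k+4)/3$.
\end{proposition}

\begin{proof}
We may assume $j\geq2$. Let $c(v)y^k(A/w)^j$ be the leading term. Choose $v_0$
such that $c(v_0)\neq0$ and $\sigma=\sigma(v_0)$ is transcendental. By
Proposition~\ref{pr:cas}, $G^0$ has $v_0$-weight $k-j$.

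\emph{Step 1: a formula for $G^0$.} Consider a curve near a critical point of
$v$, with $w$ small. The function $w(x)$ has two zeros close to this point. Let
$\Pi_\pm$ be the integral of $\omega^{\pm\sigma}B\,dx$ along a figure-eight
contour around them. The integrand is single-valued on the contour, so
\eqref{flat} gives $\bar D^0\Pi_\pm=0$.

Introduce $\tau$ by $\tau^2=v(x)-v$, so that $w(x)=w+\tau^2$. Expanding the
rest of the integrand in $\tau$ reduces $\Pi_\pm$ to Beta integrals. Up to
non-zero constants,
\[
\Pi_\pm=(w/A)^{\frac12\pm\sigma}y^{-\frac12}\,\Phi_\pm,\qquad
\Phi_\pm\in1+w\,\cC[[w]],
\]
where $\Phi_\pm$ has degree $0$ and $v_0$-weight $0$. On curves with constant
$q$, write $dx/d\tau=\sum_ix_i\tau^i$. In terms of Pochhammer symbols,
\begin{equation}\label{Phi}
\Phi_\pm=\sum_{i\geq0}\frac{J_i\,w^i}{(\frac32\pm\sigma)_i},\qquad
J_i=(-1)^i\big(\tfrac12\big)_i\,\frac{x_{2i}}{x_0}.
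\end{equation}
Put $N_\pm=-k\pm(k-j)/(2\sigma)$. Then $\bar D^0$ kills
\begin{equation}\label{model}
\Pi_+^{N_+}\Pi_-^{N_-}=y^k(A/w)^j\,\Phi_+^{N_+}\Phi_-^{N_-}.
\end{equation}

We claim that $G^0$ is $c(v_0)$ times the principal part of \eqref{model}. The
proof of Proposition~\ref{pr:cas}(i) applies to $P^0_\lambda$. So a non-zero
difference would have a leading term $\tilde c(v)y^k(A/w)^{j'}$ with $j'<j$.
Such a term has $v_0$-weight greater than $k-j$, which proves the claim.

Thus, on curves with constant $q$ and up to a non-zero constant,
\begin{equation}\label{R}
\rho(G^0)=R(\sigma):=v_{xx}^k\,[w^{j-1}]\,\Phi_+^{N_+}\Phi_-^{N_-},
\end{equation}
where $[w^{j-1}]$ extracts a coefficient. This is $v_{xx}^k$ times a polynomial
in $J_1,\dots,J_{j-1}$ with coefficients in $\mathbb{Q}(\sigma)$.

\emph{Step 2: collision of two critical points.} Take the curves with constant
$q$ given by
\[
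v=v_0+\tfrac13z^3-t^2z,\qquad x=z+\tfrac12\beta z^2.
\]
Their critical points are $z=\pm t$. By \eqref{G0}, the sum of the values of
$\rho(G^0)$ at these points is $\frac1{2\pi i}\oint h^0v_x\,dx$, taken over a
fixed small circle. This is holomorphic at $t=0$. So the value of $R(\sigma)$ at
$z=t$, expanded in $t$ and $\beta$, contains no negative even power of $t$.

The coefficients of this expansion lie in $\mathbb{Q}(\sigma)$, and $\sigma$ is
transcendental. The property therefore holds identically in $\sigma$, and it
passes to the residue of $R$ at $\sigma=\frac12-j$. By \eqref{Phi}, the only
term of \eqref{R} with a pole there is
\[
N_+\,v_{xx}^k\,J_{j-1}\big/(\tfrac32+\sigma)_{j-1}.
\]
At this point $N_+=j(1-2k)/(2j-1)\neq0$. Hence $v_{xx}^kJ_i$, with $i=j-1$,
contains no negative even power of $t$.

\emph{Step 3: the bound.} Put $z=t+\alpha$, so that
$\tau^2=\alpha^2(t+\alpha/3)$. Lagrange inversion gives
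\begin{align*}
x_{2i}&=[\alpha^{2i}]\,(1+\beta t+\beta\alpha)(t+\alpha/3)^{-i-\frac12}\\
&=\binom{-i-\frac12}{2i}3^{-2i}\,t^{-3i-\frac12}
\Big(1+\beta t-\frac{12i}{6i-1}\,\beta t\Big).
\end{align*}
Also $v_{xx}=2t(1+\beta t)^{-2}$. So $v_{xx}^kJ_i$ is a non-zero constant times
\[
t^{k-3i}\Big(1-\Big(2k+\frac{12i}{6i-1}\Big)\beta t+O(t^2)\Big).
\]
Both displayed coefficients are non-zero. If $k-3i\leq-2$, one of them
multiplies a negative even power of $t$. Therefore $k-3(j-1)\geq-1$.
\end{proof}

\subsection{The second cohomology}

\begin{theorem}[Classification Theorem]\label{th:class}
Let the pencil be regular and non-resonant, with Jordan blocks of size at most
two and generic exponents. Then $BH^2_d=0$ for even $d\geq4$. For $d=2k+3$ with
$k\geq0$, every class is represented by exactly one sum of the following
cocycles:
\begin{enumerate}
\item $d_1d_2F(G_{j,k}(c_{j,k}))$, for each double eigenvalue $v$ and each
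$1\leq j\leq(k+4)/3$;
\item if $k=0$, also $d_1d_2\int c_0(v)v_x\log v_x$, for each eigenvalue $v$.
\end{enumerate}
The functions $c_{j,k},c_0\in\C\{v\}$ are arbitrary.
\end{theorem}

\begin{proof}
The functionals in (1) are defined, as noted after \eqref{FG}. They give
polynomial cocycles by Lemma~\ref{lem:rho} and Corollary~\ref{cor:res}. The
functional in (2) equals $-\int C(v)v_{xx}/v_x$, where $C'=c_0$, and its residue
is $-C(v)$. On $\hat\cC$ we have $\bar D_2v=v\bar D_1v$, so
$\bar D_1\bar D_2C=0$. Corollary~\ref{cor:res} therefore applies to it as well.

Given a class, decompose it as in Proposition~\ref{pr:red}(ii). At a simple
eigenvalue, $G=0$ by Proposition~\ref{pr:simple}. At a double eigenvalue,
Propositions~\ref{pr:cas} and~\ref{pr:double} show that $G=0$ if $d$ is even.
For odd $d$ they show that $G=\sum G_{j,k}(c_{j,k})$ with $j\leq(k+4)/3$. In all
cases $\int hv_x$ and $F(G)$ have the same residue, so they define the same
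class by Corollary~\ref{cor:res}. Hence the listed cocycles span $BH^2_d$.

Suppose that a sum of them is a coboundary, and apply Corollary~\ref{cor:res}.
If $k\geq1$, we get $\bar D_1\rho(G)=0$ at each eigenvalue, and $G=0$ by
Lemma~\ref{lem:rho}. If $k=0$, we get that $c_{1,0}A-C$ is constant, where the
first term is absent for simple $v$. Since $\xi\neq0$, the function $A$ is not
constant on the level sets of $v$. So $c_{1,0}=0$ and $c_0=0$.
\end{proof}

For $k=0$ a double eigenvalue carries two functions and a simple one carries
one, which makes $n$ in all. For $k\geq1$ a double eigenvalue carries
$\lfloor(k+4)/3\rfloor=\lfloor(d+5)/6\rfloor$ functions. These are the numbers
stated in the Introduction.

\section{Deformations to all orders}\label{sec:all}

\subsection{Equivalence}

We call a deformation \eqref{def} \emph{even} if it contains only even powers of
$\epsilon$. The next lemma holds for blocks of any size.

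\begin{lemma}\label{lem:miura}
Let two even deformations coincide modulo $\epsilon^{2i}$. They are Miura
equivalent modulo $\epsilon^{2i+2}$ if and only if their coefficients of
$\epsilon^{2i}$ differ by a coboundary.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, let $\Psi$ be an equivalence,
and let $\Psi'$ be obtained from it by $\epsilon\mapsto-\epsilon$. Then
$\Psi(\Psi^{-1}\Psi')^{1/2}$ is an even equivalence; the square root is taken by
means of the formal logarithm. Write this equivalence as the exponential of a
vector field, and let $X$ be the lowest term of that field.

We have $d_1X=0$, so $X=d_1F$ with $F$ polynomial. If the order of $X$ is less
than $\epsilon^{2i}$, then also $d_2X=0$, and $X=0$ by
Proposition~\ref{pr:red}(i). So the vector field starts at order $\epsilon^{2i}$
at the earliest. The two coefficients then differ by $\pm d_2d_1F$ or agree.
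\end{proof}

\begin{corollary}\label{cor:complete}
Under the hypotheses of Theorem~\ref{th:class}, every deformation without a term
of order $\epsilon$ is equivalent to an even one. Two even deformations that
coincide modulo $\epsilon^{2k+2}$ are equivalent modulo $\epsilon^{2k+4}$ if and
only if all the functions attached by Theorem~\ref{th:class} to their difference
vanish.
\end{corollary}

\begin{proof}
The lowest odd term of a deformation is a cocycle of even degree $d\geq4$, so it
can be removed. Repeating this proves the first assertion. The second follows
from Lemma~\ref{lem:miura}.
\end{proof}

\subsection{Existence}

\begin{theorem}[Existence Theorem]\label{th:exist}
Let $v$ be a multiple eigenvalue of a regular non-resonant pencil. To every
family $c_{j,k}\in\C\{v\}$, with $1\leq j\leq(k-2)/3$, one can attach a
deformation $(P_1,P_2+\sum_{i\geq1}\epsilon^{2i}Q_i)$ such that
\[
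Q_{k+1}=-\frac1{k+1}\sum_jd_1d_2F(G_{j,k}(c_{j,k}))
+\big(\text{terms determined by the }c_{j,k'},\ k'<k\big).
\]
Different families give deformations that are not Miura equivalent.
\end{theorem}

\begin{proof}
Put $t=\epsilon^2$. We construct series
\[
P^t=P_2+\sum_{i\geq1}t^iQ_i,\qquad G^t=\sum_{i\geq1}t^iG^{(i)}.
\]
Here $Q_i$ is a polynomial bivector of degree $2i+1$, and
$G^{(i)}\in w^{-1}\cC[w^{-1}]$ has degree $2i-2$. Both are to have weight
$\geq2i/3$. Then the coefficient $\rho(G^{(i)})$ of $w^{-1}$ has weight
$\geq2i/3+1$. By \eqref{pole} it is a polynomial, so $F(G^t)$ is defined by
\eqref{FG}. Let $D^t_\lambda$ be the derivation of $P^t-\lambda P_1$. We require
that
\begin{equation}\label{flow}
\bar D^t_\lambda G^t\ \text{ have no pole},\qquad
t\,\dd_tP^t=\big[P^t,\,d_1F(G^t)\big].
\end{equation}

The vector field $d_1F(G^t)$ is $O(t)$ and preserves $P_1$. The second equation
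therefore gives linear homogeneous recursions for the coefficients of
$[P^t,P^t]$ and $[P_1,P^t]$. So $P^t-\lambda P_1$ is Hamiltonian up to any order
to which that equation holds.

Suppose the terms of order less than $i$ have been constructed, so that
\eqref{flow} holds modulo $t^i$. Then $(\bar D^t_\lambda)^2=O(t^i)$. The
coefficient of $t^i$ in $\bar D^t_\lambda G^t$ is
\[
T=\sum_{0<l<i}\bar D_{Q_l}G^{(i-l)}.
\]
It has odd degree $2i-1$ and weight $\geq2i/3$. Since
$(\bar D^t_\lambda)^2G^t=O(t^{i+1})$, the element $\bar D_\lambda T$ has no
pole. Let $G$ be the element constructed from $T$ in
Proposition~\ref{pr:cas}(ii), and put
\[
G^{(i)}=G+\sum_jG_{j,i-1}(c_{j,i-1}).
\]
The added terms have weight $\geq i-1-j\geq2i/3$, because $j\leq i/3-1$. The
first condition in \eqref{flow} now holds modulo $t^{i+1}$. The second one
defines $Q_i$:
\begin{equation}\label{Qi}
iQ_i=\big[P_2,d_1F(G^{(i)})\big]+\sum_{0<l<i}\big[Q_l,d_1F(G^{(i-l)})\big].
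\end{equation}

We check that $Q_i$ is polynomial. As in Lemma~\ref{lem:rho},
$\bar D^t_\lambda G^t=\bar D_1\rho(G^t)$ modulo $t^{i+1}$. Applying
$\bar D^t_\lambda$ gives $\bar D_{P^t}\bar D_1\rho(G^t)=O(t^{i+1})$. By
\eqref{resD}, the right-hand side of \eqref{Qi} has zero residue, and
Lemma~\ref{lem:res}(ii) applies.

Next we check the weight. Each $d_1F(G^{(l)})$ has weight $\geq2l/3$. In the
first term of \eqref{Qi} we may replace $P_2$ by $P_\lambda$, which has weight
$\geq0$. So $Q_i$ has a density of weight $\geq2i/3$. The same bound holds for
its density $\frac12\theta_j\,\delta Q_i/\delta\theta_j$, which is polynomial
and independent of $\lambda$. This completes the induction, and \eqref{Qi} gives
the formula in the statement.

Suppose two families first differ at the index $k$. The two deformations then
agree modulo $\epsilon^{2k+2}$. Their next terms differ by $d_1d_2F(G)$ for some
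polar Casimir $G\neq0$. By Lemma~\ref{lem:rho} and Corollary~\ref{cor:res}, this
is not a coboundary. By Lemma~\ref{lem:miura}, the deformations are
inequivalent.
\end{proof}

\subsection{Examples}

\subsubsection*{Linear pencils}
In the coordinates $(v,u)$, with $u\neq0$ and $\kappa\neq-1$, let
\[
P_1=(1+\kappa)\begin{pmatrix}0&\dd\\\dd&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}0&(1+\kappa)v\dd+v_x\\
(1+\kappa)v\dd+\kappa v_x&2u\dd+u_x\end{pmatrix}.
\]
This is a pencil of type N6 in \cite{DLS}. Here $\xi=(1+\kappa)\dd_u$ and
$\zeta=\dd_u$, so $\sigma=1/(1+\kappa)$. We may take $A=u^{(1+\kappa)/2}$ and
$B=u^{1/2}$. The cocycles with $j=1$ are
\[
d_1d_2\int c(v)\,u^{\frac{1+\kappa}2-k\frac{3+\kappa}2}\,
\frac{v_{xx}^{k+1}}{v_x},\qquad k\geq0.
\]
For transcendental $\kappa$, the numbers of functional invariants in degrees
$3,5,7,9,11,13$ are $2,1,2,2,2,3$. The first of them agrees with \cite{DLS}.

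\subsubsection*{A trio of order five}
In the coordinates $(v,q)$, the operators
\[
P_1=\begin{pmatrix}0&\dd\\\dd&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}0&v\dd\\\dd\circ v&\dd\end{pmatrix},\qquad
R_5=\begin{pmatrix}0&0\\0&\dd^5\end{pmatrix}
\]
are mutually compatible. Indeed, $P_2-\lambda P_1$ and $R_5$ have constant
coefficients in the coordinates $(\log(v-\lambda),q)$. The pencil is
non-resonant, with $\sigma=0$, $A=e^q$ and $B=1$. A direct computation gives
\[
d_1d_2\int\frac{v_{xx}^2}{v_x}=4\int\theta_{q,xxx}\theta_{q,xx}=-8R_5.
\]
The functional on the left has residue $v_{xx}$, which is not constant. By
Corollary~\ref{cor:res}, no Miura transformation removes $R_5$ from the
structure of KdV type $(P_1,P_2+\epsilon^4R_5)$. Its class is the higher central
invariant with $j=k=1$.

\end{document}
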